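\documentclass[10pt,oneside,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Plates with localized Kelvin--Voigt damping]{Sharp stability and regularity estimates for one or several Euler--Bernoulli plates with a localized Kelvin--Voigt damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one clamped plate, or several plates coupled through a single damper, with a localized Kelvin--Voigt damping whose support satisfies a multiplier condition. We prove that Lipschitz continuity of the damping coefficient is the exact H\"older threshold for exponential stability. For a coefficient of class $C^{0,\beta}$, $0\le\beta<1$, the energy of strong solutions is $O(t^{-8/(3-3\beta)})$, and this exponent is optimal. For one plate we also find the optimal decay of the resolvent for every order of vanishing of the coefficient, and deduce Gevrey regularity. Finally, in contrast with the beam, a viscoelastic plate with a circular elastic core is never exponentially stable, and we determine its decay exponent.
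\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

The regularity theory of damped elastic systems
$$\ddot x+Ax+B\dot x=0$$
goes back to G.~Chen and Russell \cite{CR}. When $B$ is comparable with $A^\alpha$, S.~Chen and Triggiani \cite{CT1,CT2} showed that the semigroup is analytic if $1/2\le\alpha\le1$, and of Gevrey class if $0<\alpha<1/2$. For a plate, $\alpha=1/2$ is the structural damping and $\alpha=1$ is the Kelvin--Voigt damping. If only a part of the plate is viscoelastic, then $B=\Delta(a\Delta\,\cdot)$ has the same order as $A$ but is comparable with no power of it. The following results are available for localized Kelvin--Voigt damping.
\begin{itemize}
\item In 1998, K.~Liu and Z.~Liu \cite{LL} proved that a beam containing one viscoelastic segment is exponentially stable, although $a$ jumps at the interfaces, and that its semigroup is not analytic. Gevrey regularity for such beams was obtained later \cite{GML,MNS}.
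\item In higher dimensions, Hassine \cite{Ha} proved a logarithmic decay for a transmission plate. Lasiecka and Tebou \cite{LT2} obtained regularity and stability results for a single plate. We know that work only through the account in \cite{AHT}, and therefore make no comparison of exponents.
\item For the wave equation, exponential decay holds for smooth enough coefficients under geometric conditions \cite{LR,Bu}, while a jump leads to polynomial rates \cite{BS}.
\end{itemize}
A second line of research concerns several elastic systems damped simultaneously, through the sum of their velocities.
\begin{itemize}
\item Global dampings of this kind were analyzed in \cite{AST,KLT}. In the Kelvin--Voigt case the semigroup is exponentially stable but not differentiable.
\item Ammari, Hassine and Tebou \cite{AHT} treated two plates with a localized structural damping, under a multiplier condition. They proved exponential stability for bounded measurable coefficients, and Gevrey regularity of class $s>5/2$ for a class of $C^2$ coefficients.
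\end{itemize}
The authors of \cite{AHT} ask what happens when their damping is replaced by a localized Kelvin--Voigt damping. We answer this question for any number of plates.

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set. Let $N\ge1$ and $0<d_1<\dots<d_N$. Consider, for $j=1,\dots,N$,
\begin{equation}\label{sys}
\begin{cases}
\partial_t^2u_j+d_j\Delta^2u_j+\Delta\big(a(x)\Delta(\partial_tu_1+\dots+\partial_tu_N)\big)=0&\text{in }\Omega\times(0,\infty),\\
u_j=\partial_\nu u_j=0&\text{on }\partial\Omega\times(0,\infty),\\
u_j(\cdot,0)=u_j^0,\quad\partial_tu_j(\cdot,0)=u_j^1&\text{in }\Omega.
\end{cases}
\end{equation}
The boundary conditions mean that $u_j(t)\in H_0^2(\Omega)$. Throughout the paper, $a$ is a bounded nonnegative Borel function, and
\begin{equation}\label{coer}
a\ge a_0>0\quad\text{on a nonempty open set }\omega\subset\Omega.
\end{equation}
The energy and its dissipation law are
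$$E(t)=\frac12\sum_{j}\int_\Omega\big(|\partial_tu_j|^2+d_j|\Delta u_j|^2\big)\,dx,\qquad E'(t)=-\int_\Omega a\Big|\sum_j\Delta\partial_tu_j\Big|^2dx.$$
We address two questions.
\begin{itemize}
\item Does a good geometry guarantee exponential decay for every coefficient, as it does for the structural damping? If not, what must be required of $a$, and what is the decay rate otherwise?
\item How does the smoothing effect of the semigroup depend on $a$?
\end{itemize}

Set $\sD=\mathrm{diag}(d_1,\dots,d_N)$ and $\be=(1,\dots,1)^t\in\R^N$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and also use $\|\cdot\|$ for operator norms. The energy space is $\cH=H_0^2(\Omega)^N\times L^2(\Omega)^N$, with $\|(U,V)\|_\cH^2=(\sD\Delta U,\Delta U)+\|V\|^2$. The generator is
\begin{gather*}
\cA(U,V)=\big(V,\,-\sD\Delta^2U-\be\,\Delta(a\,\be\cdot\Delta V)\big),\\
\mathcal D(\cA)=\{(U,V)\in H^2_0(\Omega)^{2N}:\ \sD\Delta^2U+\be\,\Delta(a\,\be\cdot\Delta V)\in L^2(\Omega)^N\}.
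\end{gather*}
Let $\cN_\delta(S)$ denote the open $\delta$-neighborhood of a set $S$. Our geometric hypothesis is the following multiplier condition.

\medskip\noindent
{\bf (MC).} There are a vector field $m\in C_c^\infty(\R^n;\R^n)$ with flow $(\Phi_s)$, an open set $\omega_0\subset\Omega$ and $\delta>0$ such that $\Omega\cap\cN_\delta(\omega_0)\subset\omega$, $\Phi_s(\Omega)\subset\Omega$ for all $s\ge0$, and
$$\nabla m(x)\xi\cdot\xi\ge|\xi|^2\quad\text{for all }x\in\Omega\setminus\omega_0,\ \xi\in\R^n.$$

If $\omega$ is a collar around $\partial\Omega$, then (MC) holds with no assumption on $\partial\Omega$: take $m=\chi(x)x$ with a suitable $\chi\in C_c^\infty(\Omega)$. For smooth $\partial\Omega$, (MC) also follows from the condition (GC) of \cite{Li,AHT}. That condition provides disjoint subdomains $\Omega_j$ and points $x_0^j$ such that $\Omega\cap\cN_\delta(S)\subset\omega$, where $S$ is the union of $\Omega\setminus\bigcup\Omega_j$ and of the sets $\{x\in\partial\Omega_j:(x-x_0^j)\cdot\nu^j>0\}$. Choose a smooth $\chi\ge0$ equal to $0$ on $\cN_{\delta/4}(S)$ and to $1$ off $\cN_{\delta/3}(S)$. Let $m=\chi(x)(x-x_0^j)$ on $\Omega_j$, and $m=0$ on the rest of $\Omega$. This field extends smoothly to $\R^n$ and $m\cdot\nu\le0$ on $\partial\Omega$, so we may take $\omega_0=\Omega\cap\cN_{\delta/2}(S)$.

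The relevant property of $a$ is the way it vanishes. For $\beta\ge0$, we write $a\in\cC_\beta$ if there is a constant $C_a$ with
\begin{equation}\label{class}
a(x)\le C_a\big(a(x')+|x-x'|^\beta\big)\quad\text{for all }x,x'\in\Omega.
\end{equation}
These classes decrease as $\beta$ grows. Every coefficient lies in $\cC_0$. A coefficient in $C^{0,\beta}$, $0<\beta\le1$, lies in $\cC_\beta$. For any $\beta>0$, so does a coefficient comparable with the $\beta$-th power of a Lipschitz function. We use the convention $0^0=0$, so that $\dist(\cdot,K)^0$ is the characteristic function of the complement of a closed set $K$.

Our main result concerns stability.

\begin{thm}\label{stab}
Assume {\rm(MC)}, and let $a\in\cC_\beta$ with $0\le\beta\le1$. Then
\begin{equation}\label{res}
\|(i\lambda-\cA)^{-1}\|\le C\,R(|\lambda|)\quad\text{for }\lambda\in\R,\ |\lambda|\ge2,
\end{equation}
with $R(\lambda)=\lambda^{3(1-\beta)/4}$. Consequently:
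\begin{enumerate}
\item if $\beta=1$, in particular if $a$ is Lipschitz continuous, then $E(t)\le Ce^{-\mu t}E(0)$ for some $\mu>0$;
\item if $\beta<1$, then $E(t)\le C(1+t)^{-\frac{8}{3(1-\beta)}}\|Z_0\|^2_{\mathcal D(\cA)}$ for all initial data $Z_0\in\mathcal D(\cA)$.
\end{enumerate}
\end{thm}

For a single plate, the resolvent tends to zero as soon as $\beta\ge1$.

\begin{thm}\label{reg}
Assume {\rm(MC)}, and let $N=1$ and $a\in\cC_\beta$ with $\beta\ge1$. If $\beta=1$, then \eqref{res} holds with $R(\lambda)=1/\log\lambda$, and the semigroup is differentiable for $t$ large enough. If $\beta>1$, then \eqref{res} holds with $R(\lambda)=\lambda^{-1/s_\beta}$, where
$$s_\beta=\frac{\beta}{\beta-1}\ \text{ if }1<\beta\le\frac43,\qquad s_\beta=\frac{2\beta+4}{2\beta-1}\ \text{ if }\frac43\le\beta\le3,\qquad s_\beta=2\ \text{ if }\beta\ge3,$$
and the semigroup is of Gevrey class $s$ on $t>0$ for every $s>s_\beta$.
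\end{thm}

\begin{rem}
On a smooth domain, the hypothesis $|\nabla a|^4\le Ma^3$ of \cite{AHT} makes $a^{1/4}$ Lipschitz continuous. For one plate it thus gives the class $s>2$, with no condition on second derivatives.
\end{rem}

None of these resolvent estimates can be improved.

\begin{thm}\label{opt}
Suppose that either $N=1$ and $\beta\ge0$, or $N\ge2$, $n\ge2$ and $0\le\beta<1$. Let $R$ be as in Theorem \ref{stab} if $\beta<1$, and as in Theorem \ref{reg} if $\beta\ge1$. Let $B\Subset\Omega$ be a ball, and let $\varepsilon(\lambda)>0$ tend to $0$ as $\lambda\to\infty$. Then there is an open set $O\subset B$ such that, for every coefficient $a$ equal to $\dist(\cdot,\R^n\setminus O)^\beta$ on $B$,
$$\limsup_{\lambda\to\infty}\frac{\|(i\lambda-\cA)^{-1}\|}{\varepsilon(\lambda)R(\lambda)}=\infty.$$
If $N\ge2$ and $a\equiv1$, then $\|(i\lambda-\cA)^{-1}\|$ does not tend to zero.
\end{thm}

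\begin{rem}
Take $\varepsilon=1/\log\lambda$, and $a=\dist(\cdot,B)^\beta$ outside $B$. For each $0<\beta<1$ this gives a coefficient in $C^{0,\beta}$, bounded below near all of $\partial\Omega$, for which the decay exponent in Theorem \ref{stab} cannot be increased. So $\beta=1$ is the exact threshold for exponential stability, even for a single beam. The last assertion of Theorem \ref{opt} is in line with \cite{KLT}. We include it because it shows that Theorem \ref{reg} does not extend to $N\ge2$.
\end{rem}

The set $O$ is a union of many thin shells. Exponential stability also fails for the simplest composite plate.

\begin{thm}\label{core}
Let $N\ge1$, let $K\subset\Omega$ be nonempty, compact and convex, and let $0\le\beta<1$. Suppose that $C^{-1}\dist(\cdot,K)^\beta\le a\le C\dist(\cdot,K)^\beta$ in $\Omega$.
\begin{enumerate}
\item For every $\epsilon>0$, \eqref{res} holds with $R(\lambda)=\lambda^{(1-\beta)/2+\epsilon}$. Hence
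\begin{equation}\label{pdec}
E(t)\le C_p(1+t)^{-p}\|Z_0\|_{\mathcal D(\cA)}^2\quad\text{for all }Z_0\in\mathcal D(\cA)
\end{equation}
whenever $p<4/(1-\beta)$.
\item If $n\ge2$ and $K$ is a ball, then $\limsup_{\lambda\to\infty}\lambda^{-(1-\beta)/2}\|(i\lambda-\cA)^{-1}\|>0$. Hence \eqref{pdec} fails for every $p>4/(1-\beta)$.
\end{enumerate}
\end{thm}

\begin{rem}
The case $a=\mathbf 1_{\Omega\setminus K}$ shows that the exponential stability theorem of \cite{LL} is false in every dimension $n\ge2$, however small the elastic ball $K$ is.
\end{rem}

\begin{rem}
For $\beta>1$, optimality refers to the resolvent estimate; we do not claim that $s_\beta$ is the smallest possible Gevrey index. We also leave open whether (MC) can be replaced by the geometric control condition of \cite{BLR}.
\end{rem}

Section \ref{s2} contains the well-posedness and strong stability results. Theorems \ref{stab} and \ref{reg} are proved together in Section \ref{s3}. Sections \ref{s4} and \ref{s5} contain the proofs of Theorems \ref{opt} and \ref{core}. The letters $c,C$ denote positive constants independent of the frequency, and $X\asymp X'$ means $cX\le X'\le CX$.

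\section{Well-posedness and strong stability}\label{s2}

We extend functions by zero outside $\Omega$. For $\lambda\in\R$ and $U,U'\in H^2(\R^n)^N$, set
$$Q(U,U')=(\sD\Delta U,\Delta U')-\lambda^2(U,U').$$
The equation $(i\lambda-\cA)(U,V)=(0,g)$ means that $V=i\lambda U$ and that, with $y=\be\cdot\Delta U$,
\begin{equation}\label{weak}
Q(U,U')+i\lambda(ay,\be\cdot\Delta U')=(g,U')\quad\text{for all }U'\in H_0^2(\Omega)^N.
\end{equation}

\begin{thm}
The operator $\cA$ generates a contraction semigroup on $\cH$. Moreover $i\R\subset\rho(\cA)$, and the semigroup is strongly stable.
\end{thm}

\begin{proof}
For $Z=(U,V)\in\mathcal D(\cA)$ we have $\Re\langle\cA Z,Z\rangle_\cH=-\|\sqrt a\,\be\cdot\Delta V\|^2$. The equation $(i\lambda-\cA)Z=(f,g)$ is equivalent to $V=i\lambda U-f$ and
$$\sD\Delta^2U+i\lambda\be\,\Delta(a\,\be\cdot\Delta U)-\lambda^2U=g+i\lambda f+\be\,\Delta(a\,\be\cdot\Delta f)\quad\text{in }H^{-2}(\Omega)^N.$$
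For $\lambda=0$ the operator on the left is coercive on $H_0^2(\Omega)^N$. Thus $0\in\rho(\cA)$, and the Lumer--Phillips theorem applies.

For $\lambda\ne0$ this operator is a compact perturbation of a coercive one, so it suffices to prove that it is injective. Let $U$ solve \eqref{weak} with $g=0$. Taking $U'=U$ gives $ay=0$. Then $d_j\Delta^2u_j=\lambda^2u_j$, so $y$ is real analytic in $\Omega$. It vanishes on $\omega$, hence on $\Omega$, and therefore $\sum u_j=0$. The $u_j$ are mutually orthogonal, since the numbers $\lambda^2/d_j$ are distinct. Thus $U=0$. Strong stability now follows from \cite{AB}.
\end{proof}

It is enough to estimate the resolvent on data of the form $(0,g)$.

\begin{lem}\label{red}
Let $r(\lambda)=\sup_{\|g\|\le1}\|(i\lambda-\cA)^{-1}(0,g)\|_\cH$. Then $r(-\lambda)=r(\lambda)$, and $\|(i\lambda-\cA)^{-1}\|\le2r(\lambda)+|\lambda|^{-1}$ for $\lambda\ne0$.
\end{lem}

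\begin{proof}
The first claim follows by complex conjugation. Let $\mathcal I(U,V)=(U,-V)$. The operator $\mathcal I\cA$ is symmetric and invertible, hence self-adjoint. So the adjoint of $(i\lambda-\cA)^{-1}$ is $\mathcal I(-i\lambda-\cA)^{-1}\mathcal I$. If $Z=(U,V)=(i\lambda-\cA)^{-1}(f,g)$ and $\|(f,g)\|_\cH=1$, duality gives $\|V\|\le r(\lambda)$. Test the second equation with $V=i\lambda U-f$ and take imaginary parts:
$$\lambda\big(\|V\|^2-(\sD\Delta U,\Delta U)\big)=\Im\big((g,V)+(\sD\Delta U,\Delta f)\big).$$
Hence $\|Z\|_\cH^2\le2r(\lambda)^2+|\lambda|^{-1}\|Z\|_\cH$.
\end{proof}

All our statements about the semigroup follow from the resolvent bounds through the following known criteria.

\begin{lem}
Let $\cA$ generate a contraction semigroup on a Hilbert space, with $i\R\subset\rho(\cA)$, and let $\mathcal R(\lambda)=\|(i\lambda-\cA)^{-1}\|$. As $|\lambda|\to\infty$:
\begin{enumerate}
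\item $\mathcal R=O(1)$ if and only if the semigroup is exponentially stable \cite{Hu,Pr};
\item for $\alpha>0$, $\mathcal R=O(|\lambda|^\alpha)$ if and only if $\|e^{t\cA}\cA^{-1}\|=O(t^{-1/\alpha})$ as $t\to\infty$ \cite{BT};
\item if $\mathcal R=O(1/\log|\lambda|)$, the semigroup is differentiable for large $t$ \cite[Theorem 2.4.9]{Pa};
\item if $\mathcal R=O(|\lambda|^{-\alpha})$ with $0<\alpha<1$, it is of Gevrey class $s$ on $t>0$ for all $s>1/\alpha$ \cite{Ta}.
\end{enumerate}
\end{lem}

\section{Proof of Theorems \ref{stab} and \ref{reg}}\label{s3}

\noindent{\bf Methodology of the proof.} The multiplier $m\cdot\nabla U$ is not an admissible test function in \eqref{weak}, and formally it produces the term $\lambda(ay,m\cdot\nabla y)$, which the dissipation does not control. We test instead with $U$ transported by the flow of $m$ during a short positive time. This is in the spirit of the one-sided translations used by Savar\'e \cite{Sa} for elliptic problems. Averaging over the time of transport gives one inequality that controls both the energy and the rapid oscillations of $\Delta U$ along the flow. These oscillations in turn control the damping term. The rates come from optimizing the time of transport.

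\medskip
Define a unitary group on $L^2(\R^n)$ by
$$T_sf=(\det\nabla\Phi_{-s})^{1/2}f\circ\Phi_{-s}=e^{-sY}f,\qquad Y=m\cdot\nabla+\tfrac12\operatorname{div}m.$$
It is also a $C_0$-group on $H^2(\R^n)$, and $|T_sf|=T_s|f|$. By (MC), $T_s$ maps $C_c^\infty(\Omega)$, hence $H_0^2(\Omega)$, into itself when $s\ge0$. The chain rule gives
\begin{equation}\label{comm}
|\Delta T_su-T_s\Delta u|\le C|s|\,T_s\big(|u|+|\nabla u|+|\nabla^2u|\big),\qquad|s|\le2.
\end{equation}
For $\tau>0$, let $\Pi_\tau$ be the spectral projection of the self-adjoint operator $iY$ onto $\{|\xi|\ge2/\tau\}$. For $\kappa>0$, set
$$F_\kappa(f;s)=\int_1^\infty\|\Pi_{xs}f\|\,x^{-\kappa-1}dx.$$

The next lemma bounds $T_sf$ on the set where $f$ is comparatively small. Its exponent $3/2$ is the threshold for the action of $f\mapsto|f|$ on Sobolev spaces \cite{BM}. The use of the $2$-variation in its proof is inspired by \cite{BLS}.

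\begin{lem}\label{nodal}
For $f\in L^2(\R^n)$, $s>0$ and integers $k\ge1$,
$$\big\|(|T_sf|-5|f|)_+\big\|\le CF_{3/2}(f;s),\qquad\|(T_s-1)^kf\|\le C_kF_k(f;s).$$
\end{lem}

\begin{proof}
Write $\partial=T_s-1$, $f_0=\Pi_sf$, and $f_j=(\Pi_{2^js}-\Pi_{2^{j-1}s})f$ for $j\ge1$. The remainder $f-\sum f_j$ is annihilated by $\partial$. By the spectral theorem and the monotonicity of $\tau\mapsto\|\Pi_\tau f\|$,
\begin{equation}\label{dyad}
\|\partial^kf_j\|\le C_k2^{-jk}\|f_j\|,\qquad\sum_{j\ge0}2^{-j\kappa}\|f_j\|\le C_\kappa F_\kappa(f;s).
\end{equation}
This proves the second inequality.

For the first, take complex numbers $z_0,\dots,z_L$ and let $\zeta_k=z_{k+1}-z_k$. Define the norm
$$\mathcal V(\zeta)=\max_k|\zeta_k|+\sup\Big(\sum_i(\osc_{I_i}\zeta)^2\Big)^{1/2},$$
the supremum being over families of disjoint intervals of indices $I_i$. Let $k_1<\dots<k_p$ be the indices with $4|z_k|\le|\zeta_k|$. For $i<p$, the mean of $\zeta$ on $I_i=[k_i,k_{i+1})$ is $(z_{k_{i+1}}-z_{k_i})/(k_{i+1}-k_i)$. Therefore
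$$|\zeta_{k_i}|\le\osc_{I_i}\zeta+\tfrac14\big(|\zeta_{k_i}|+|\zeta_{k_{i+1}}|\big),$$
and so $(\sum_{i\le p}|\zeta_{k_i}|^2)^{1/2}\le2\mathcal V(\zeta)$. Since $|z_{k+1}|-5|z_k|\le|\zeta_k|-4|z_k|$, we get
\begin{equation}\label{v1}
\sum_{k<L}(|z_{k+1}|-5|z_k|)_+^2\le4\mathcal V(\zeta)^2.
\end{equation}
For real $x,x'$ one has $|x-x'|^2\le2\big|x|x|-x'|x'|\big|\le2(|x|+|x'|)|x-x'|$. Apply the first inequality to the real and imaginary parts of $\zeta$, telescope, and apply the second to each increment. Telescoping $|\zeta_k|^2$ as well, we find
\begin{equation}\label{v2}
\mathcal V(\zeta)^2\le2|\zeta_0|^2+C\sum_{k<L-1}(|\zeta_k|+|\zeta_{k+1}|)\,|\zeta_{k+1}-\zeta_k|.
\end{equation}
Now take $z_k=(T_{ks}f)(x)$, so that $\zeta_k=(T_{ks}\partial f)(x)$, and set
$$\mathsf p(f)=\limsup_{L\to\infty}L^{-1/2}\|\mathcal V(\zeta)\|_{L^2(dx)}.$$
Integrating \eqref{v1} and \eqref{v2} in $x$ and using unitarity gives
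$$\big\|(|T_sf|-5|f|)_+\big\|\le2\mathsf p(f),\qquad\mathsf p(f)^2\le C\|\partial f\|\,\|\partial^2f\|.$$
In particular $\mathsf p$ is a continuous seminorm on $L^2$, vanishing on the kernel of $\partial$. By \eqref{dyad},
$\mathsf p(f)\le\sum\mathsf p(f_j)\le C\sum2^{-3j/2}\|f_j\|\le CF_{3/2}(f;s)$.
\end{proof}

We now prove \eqref{res}. Since the classes $\cC_\beta$ decrease, we may assume $\beta\le3$. Suppose that \eqref{res} fails. By Lemma \ref{red}, there are a sequence $\lambda\to+\infty$, whose index we omit, and solutions of \eqref{weak} with
$$(\sD\Delta U,\Delta U)+\lambda^2\|U\|^2=1,\qquad\eta:=\|g\|>0,\qquad\eta R(\lambda)\to0.$$
Put $h=\lambda^{-1/2}$. In all cases $\eta h\to0$. In Theorem \ref{stab} we even have $\eta\to0$, while in Theorem \ref{reg} we have $N=1$ and $a\in\cC_1$. Note that $\|U\|\le h^2$ and $\|\nabla U\|\le Ch$. Taking $U'=U$ in \eqref{weak} yields
\begin{equation}\label{diss}
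\lambda^2\|\sqrt a\,y\|^2\le\eta,\qquad|Q(U,U)|\le\eta/\lambda.
\end{equation}
In particular $(\sD\Delta U,\Delta U)\to1/2$.

\medskip\noindent
{\bf STEP 1: Estimating the localized energy.} Let $\chi\in C_c^\infty(\cN_\delta(\omega_0))$ be real and equal to $1$ on $\omega_0$. By \eqref{coer} and \eqref{diss}, $\|\chi y\|\to0$. If $N\ge2$, we separate the plates by means of their distinct rigidities, as in \cite{AHT}. In that case $\|\lambda ay\|^2\le C\eta\to0$. Testing the $j$-th equation with $\chi^2u_k$ then gives
$$d_j(\chi\Delta u_j,\chi\Delta u_k)-\lambda^2(\chi u_j,\chi u_k)\to0.$$
Exchange $j$ and $k$, conjugate and subtract. We find $(\chi\Delta u_j,\chi\Delta u_k)\to0$ for $j\ne k$. Thus, for every $N$, $\|\chi\Delta U\|^2=\|\chi y\|^2+o(1)\to0$. As $\|\nabla^2(\chi U)\|=\|\Delta(\chi U)\|$, it follows that
\begin{equation}\label{loc}
\|\nabla^2U\|_{L^2(\omega_0)}\to0.
\end{equation}

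The commutator $[\Delta,Y]$ has order two, with principal part $2\sum\partial_km_l\,\partial_k\partial_l$. Hence
$$q(W,W')=(\sD[\Delta,Y]W,\Delta W')+(\sD\Delta W,[\Delta,Y]W')$$
is a bounded Hermitian form on $H^2(\R^n)^N$, independent of $\lambda$. Since $Y$ is skew-adjoint,
\begin{equation}\label{der}
Q(T_sW,T_sW')=Q(W,W')-\int_0^sq(T_rW,T_rW')\,dr.
\end{equation}
This holds for test functions by differentiation, and on $H^2(\R^n)^N$ by density. Two integrations by parts give
$$q(U,U)=4\Re\sum_{j,i,k,l}d_j\int_\Omega\partial_km_l\,\partial_i\partial_ku_j\,\partial_i\partial_l\bar u_j\,dx+O(h).$$
By (MC) and \eqref{loc}, we conclude that for large $\lambda$
\begin{equation}\label{pos}
q(U,U)\ge4(\sD\Delta U,\Delta U)-o(1)\ge1.
\end{equation}

\medskip\noindent
{\bf STEP 2: Estimating the damping term.} Set $\kappa=3/2$; the rest of the argument will be reused with other values $\kappa>1$ in Section \ref{s5}. Let
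$$H(\tau)=\|\Pi_\tau\Delta U\|,\qquad F(\tau)=F_\kappa(\Delta U;\tau)=\tau^\kappa\int_\tau^\infty H(r)\,r^{-\kappa-1}dr.$$
Both functions are nondecreasing and bounded by $C$, and $\tau^{-\kappa}F(\tau)$ is nonincreasing. With $C_1=2C_a\|m\|_\infty^\beta$, let
$$\Theta_0(s)=\|\lambda ay\|_{L^2(\{a\le C_1s^\beta\})},\qquad\Theta(\tau)=\sup_{s>0}\,(1+s/\tau)^{-2}\Theta_0(s).$$
By \eqref{diss} and $\beta\le3$,
\begin{equation}\label{theta}
\Theta(\tau)^2\le C\eta\tau^\beta,\qquad\Theta_0(s)F(s)\le(1+s/\tau)^{2+\kappa}\,\Theta(\tau)F(\tau).
\end{equation}

We claim that
\begin{equation}\label{damp}
\lambda\int_\Omega a|y||T_sy|\,dx\le C\frac\eta\lambda+C\Theta_0(s)F(s),\qquad0<s\le2.
\end{equation}
The integrand vanishes unless $\Phi_{-s}(x)\in\Omega$. At such a point, if $a(x)>C_1s^\beta$, then \eqref{class} gives $a(x)\le2C_a\,a(\Phi_{-s}(x))$. So the set $\{a>C_1s^\beta\}$ contributes at most $C\lambda\big(\sqrt a|y|,T_s(\sqrt a|y|)\big)\le C\eta/\lambda$. On its complement, write $|T_sy|\le5|y|+(|T_sy|-5|y|)_+$ and use \eqref{diss} and Lemma \ref{nodal}. This proves \eqref{damp}.

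Next let $P=|U|+|\nabla U|+|\nabla^2U|$. We claim that, uniformly for $0\le s\le2$,
\begin{equation}\label{low}
\lambda\int_\Omega a|y|\,T_sP\,dx\le\eta^{1/2}\|\sqrt a\,T_sP\|=o(1)\,(1+s/h).
\end{equation}
This is clear when $\eta\to0$. Otherwise $N=1$ and $a\in\cC_1$. The function $\tilde a(x)=\inf_{x'\in\Omega}(a(x')+|x-x'|)$ is then Lipschitz continuous, and $\tilde a\le a\le C\tilde a$ in $\Omega$. Integrating by parts twice,
$$\int\tilde a|\nabla^2U|^2dx=\int\tilde a|y|^2dx+O(h)=O(h).$$
Hence $\|\sqrt a\,T_sP\|^2=\int_\Omega(a\circ\Phi_s)P^2dx\le C\int_\Omega(a+s)P^2dx\le C(h+s)$. Since $\eta h\to0$, \eqref{low} follows.

Now take $U'=T_sU$ in \eqref{weak}, which is allowed for $s\ge0$. We have $|(g,T_sU)|\le\eta/\lambda$. Together with \eqref{comm} and \eqref{theta}--\eqref{low}, this gives, for $0\le s\le2$ and $\tau>0$,
\begin{equation}\label{test}
|Q(U,T_sU)|\le C\frac\eta\lambda+o(1)\,s\Big(1+\frac sh\Big)+C\Big(1+\frac s\tau\Big)^{2+\kappa}\Theta(\tau)F(\tau).
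\end{equation}

\medskip\noindent
{\bf STEP 3: Propagation along the flow.} Fix a real even Schwartz function $\varphi$ on $\R$ whose Fourier transform $\hat\varphi$ equals $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. For $0<\tau\le1$, define a real measure $\nu$ and a function $W$ by
$$\nu=\delta_0-\mathbf 1_{[-1,1]}(s)\,\tau^{-1}\varphi(s/\tau)\,ds,\qquad W=\int T_sU\,d\nu(s)\in H^2(\R^n)^N.$$
For each $k$ we have $\int(1+|s|/\tau)^kd|\nu|\le C_k$. All the $T_sU$ are supported in a fixed ball, so the $H^2$ norms below are equivalent to the $L^2$ norms of the Laplacians. We estimate $Q(W,W)$ from both sides.

By the spectral theorem and \eqref{comm}, we have in $L^2$
$$W=(1-\hat\varphi(i\tau Y))U+O(\tau/\lambda),\qquad\Delta W=(1-\hat\varphi(i\tau Y))\Delta U+O(\tau).$$
The second formula gives $\|\Delta W\|\ge H(\tau)-C\tau$. By the first, the spectral part of $W$ in $\{|\xi|<1/\tau\}$ is $O(\tau/\lambda)$. The other part has norm at most $\tau^2\|Y^2W\|\le C\tau^2\|\Delta W\|$. Thus $\lambda\|W\|\le C(\tau/h)^2\|\Delta W\|+C\tau$. If $\tau_0=c_1h$ with $c_1\in(0,1)$ small and fixed, we obtain
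\begin{equation}\label{lower}
Q(W,W)\ge cH(\tau)^2-C\tau^2,\qquad0<\tau\le\tau_0.
\end{equation}

On the other hand, $Q(W,W)=\iint\Re Q(T_sU,T_{s'}U)\,d\nu(s)\,d\nu(s')$. With $\sigma=|s-s'|$, formula \eqref{der} gives
$$\Re Q(T_sU,T_{s'}U)=\Re Q(U,T_\sigma U)-\int_0^{\min(s,s')}\Re q(T_rU,T_{r+\sigma}U)\,dr.$$
In this integral $|r|$ and $|r+\sigma|$ are at most $|s|+|s'|\le2$. Splitting $\Delta U$ with $\Pi_{\tau_0}$ and using \eqref{comm}, we get $\|T_rU-U\|_{H^2}\le C(|r|/h+H(\tau_0))$. So the integral equals
$$\min(s,s')\,q(U,U)+O\Big(\frac{(|s|+|s'|)^2}{h}+(|s|+|s'|)H(\tau_0)\Big).$$
For a rapidly decaying real measure $\tilde\nu$ of total mass zero,
$$\iint\min(s,s')\,d\tilde\nu\,d\tilde\nu=-\frac12\iint|s-s'|\,d\tilde\nu\,d\tilde\nu=\int_\R\tilde\nu\big((-\infty,r]\big)^2dr.$$
Applying this to $\delta_0-\tau^{-1}\varphi(s/\tau)\,ds$ shows that $\iint\min(s,s')\,d\nu\,d\nu=c_0\tau+O(\tau^2)$ with $c_0>0$. We combine these facts with \eqref{pos}, \eqref{test} and \eqref{lower}. Uniformly for $0<\tau\le\tau_0$,
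$$H(\tau)^2+\tau\le C\tau\Big(\frac\tau h+H(\tau_0)+o(1)\Big)+C\frac\eta\lambda+C\Theta(\tau)F(\tau).$$
In both theorems $\Theta(\tau_0)^2\le C\eta h^\beta\to0$. So the choice $\tau=\tau_0$ shows that $H(\tau_0)\to0$. For large $\lambda$ we therefore have
\begin{equation}\label{key}
H(\tau)^2+\tau\le C\Big(\frac{\tau^2}h+\frac\eta\lambda+\Theta(\tau)F(\tau)\Big),\qquad0<\tau\le\tau_0.
\end{equation}

\medskip\noindent
{\bf STEP 4: Choice of the scale and completion of the proof.} Suppose that we can find $\tau_1>0$, depending on the index of the sequence, such that
\begin{itemize}
\item[(a)] $\tau_1=o(h)$ and $\eta/\lambda=o(\tau_1)$;
\item[(b)] $\Theta(\tau)\le C\tau\,\tau_1^{-1/2}$ for $\tau_1\le\tau\le\tau_0$;
\item[(c)] $\Theta(\tau_1)\big(\tau_1^{1/2}+(\tau_1/h)^\kappa\big)=o(\tau_1)$.
\end{itemize}
Let $1\le x\le\tau_0/\tau_1$. From \eqref{key}, (a), (b) and $F(x\tau_1)\le x^\kappa F(\tau_1)$ we get
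$$H(x\tau_1)\le C(x\tau_1)^{1/2}+Cx^{(1+\kappa)/2}\tau_1^{1/4}F(\tau_1)^{1/2}.$$
For larger $x$ we use $H\le C$. Integrate against $x^{-\kappa-1}dx$. Since $\kappa>1$,
$$F(\tau_1)\le C\tau_1^{1/2}+C\tau_1^{1/4}F(\tau_1)^{1/2}+C(\tau_1/h)^\kappa.$$
Thus $F(\tau_1)\le C(\tau_1^{1/2}+(\tau_1/h)^\kappa)$. By (a) and (c), inequality \eqref{key} at $\tau=\tau_1$ now reads $\tau_1\le o(\tau_1)$, which is a contradiction.

It remains to find $\tau_1$. By \eqref{theta}, conditions (a) and (c) hold if
\begin{equation}\label{choice}
\tau_1=o(h),\qquad\eta\Big(\frac1{\lambda\tau_1}+\tau_1^{\beta-1}+\lambda^\kappa\tau_1^{\beta-2+2\kappa}\Big)\to0.
\end{equation}
Then (b) holds too. Indeed, on $[\tau_1,\tau_0]$ the quantity $\eta\tau_1\tau^{\beta-2}$ is at most $\eta\tau_1^{\beta-1}$ if $\beta\le2$, and at most $\eta h$ if $\beta>2$. With $\kappa=3/2$, the bracket in \eqref{choice} is at most $3R(\lambda)$ for the choices
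$$\tau_1=\begin{cases}\lambda^{-3/4}&\text{in Theorem \ref{stab}},\\ \lambda^{-1/\beta}&\text{if }1<\beta\le4/3,\\ \lambda^{-5/(2\beta+4)}&\text{if }4/3<\beta<3,\end{cases}$$
and each of them is $o(h)$. If $\beta=3$, then \eqref{choice} holds with $\tau_1=h(\eta h)^{1/2}$.

Only the case $\beta=1$ of Theorem \ref{reg} is left. Here $\eta=o(\log\lambda)$. Set
$$\Xi(\tau)=\int_{\{a>0\}}\min(a,\tau^2/a)\,\lambda^2a|y|^2dx.$$
If $0<a\le C_1s$, then $(1+s/\tau)^{-4}a\le C\min(a,\tau^2/a)$. Hence $\Theta^2\le C\Xi$. By Fubini's theorem and \eqref{diss}, $\int_0^\infty\Xi(\tau)\tau^{-2}d\tau\le2\eta$. So some $\tau_1\in[\lambda^{-7/8},\lambda^{-3/4}]$ satisfies
$$\Xi(\tau_1)\le16\,\eta\,\tau_1/\log\lambda=o(\tau_1).$$
Condition (a) is clear. Condition (b) follows from $\Xi(\tau)\le(\tau/\tau_1)^2\Xi(\tau_1)$ for $\tau\ge\tau_1$. Condition (c) follows from $(\tau_1/h)^{3/2}\le\tau_1^{1/2}$. Both theorems are proved.\qed

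\section{Proof of Theorem \ref{opt}}\label{s4}

Our lower bounds come from vibrations of the undamped plates subjected to an extra bending moment $G$. The following lemma is a necessary condition of Hautus type; compare \cite{CPSST}.

\begin{lem}\label{quasi}
Let $\lambda>0$ and $\Psi\in H_0^2(\Omega)^N$, and let $G\in L^2(\Omega)$ vanish almost everywhere on $\{a=0\}$. Suppose that $\lambda\|\Psi\|\ge c$ and
\begin{equation}\label{qeq}
\Delta(\sD\Delta\Psi+\be\,G)-\lambda^2\Psi=f\in L^2(\Omega)^N.
\end{equation}
Then $\|(i\lambda-\cA)^{-1}\|\ge c'/(\|f\|+\cJ)$, where $c'$ depends only on $c$ and
$$\cJ=\int_{\{a>0\}}\Big(\frac{|G|^2}a+\lambda^2a\,|\be\cdot\Delta\Psi|^2\Big)dx.$$
\end{lem}

\begin{proof}
Let $\mathcal R=\|(i\lambda-\cA)^{-1}\|$, and let $U$ solve \eqref{weak} with $g=\Psi$. Then $\lambda\|U\|\le\mathcal R\|\Psi\|$ and $\lambda^2\|\sqrt a\,y\|^2\le\mathcal R\|\Psi\|^2$. Taking $U'=\Psi$ and using \eqref{qeq},
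$$\|\Psi\|^2=(U,f)-(y,G)+i\lambda(ay,\be\cdot\Delta\Psi).$$
Hence $\lambda\|\Psi\|\le\mathcal R\|f\|+(2\mathcal R\cJ)^{1/2}$.
\end{proof}

Two cases are immediate. If $N=1$ and $\beta\ge3$, take $O=\emptyset$, $G=0$ and $\Psi=\lambda^{-1}\chi(x)e^{ikx_1}$, where $0\ne\chi\in C_c^\infty(B)$ and $d_1k^4=\lambda^2$. Then $\cJ=0$ and $\|f\|\le C\lambda^{1/2}$.

If $N\ge2$ and $a\equiv1$, choose a unit vector $v\perp\be$ with $\sD v=\alpha v+\alpha'\be$ and $\alpha>0$, that is, an eigenvector of the compression of $\sD$ to $\be^\perp$. Let $\phi$ be a normalized clamped eigenfunction of $\Delta^2$, with eigenvalue $\Lambda\to\infty$. Take $\lambda^2=\alpha\Lambda$, $\Psi=\lambda^{-1}\phi\,v$ and $G=-\alpha'\lambda^{-1}\Delta\phi$. Then $f=0$ and $\cJ=\alpha'^2/\alpha$.

From now on $\beta<3$. We confine a wave by many thin viscoelastic shells, each placed close to a node of the wave, where it dissipates little. The confinement mechanism is that of von Neumann and Wigner \cite{NW}, and we implement it with Pr\"ufer variables, as in \cite{KLS}. The weak absorption at the nodes is analogous to the Borrmann effect in crystals.

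\medskip\noindent
{\bf STEP 1: Reduction to a second order equation.} Put the center of $B$ at the origin, and let $r=|x|$, $\lambda=h^{-2}$ and $\mu_j=d_j^{-1/2}$. Fix an interval $I=(r_0,r_1)$ with $r_0>0$ and $r_1$ less than the radius of $B$. If $N\ge2$, we require $(r_1/r_0)^2<\mu_1/\mu_2$. Constants may depend on $I$.

Let $\mathcal Y_\ell$ be a real normalized spherical harmonic of degree $\ell$. We identify a function $w$ on $I$ with $r^{-(n-1)/2}w(r)\mathcal Y_\ell$. This preserves $L^2$ norms and turns $h^2\Delta$ into
\begin{equation}\label{L}
L=h^2\partial_r^2-p(r),\qquad p(r)=\frac{h^2}{r^2}\Big(\ell(\ell+n-2)+\frac{(n-1)(n-3)}4\Big).
\end{equation}
If $N=1$, take $\ell=0$ and let $h\to0$. If $N\ge2$, take $h=c_I/\ell$ and let $\ell\to\infty$, where $c_I$ is such that $\mu_2<c_I^2/r^2<\mu_1$ on $\bar I$. In both cases $p$ and its derivatives are bounded, and $\mu_1-p\ge c$ for small $h$. Each operator $L\pm\mu_j$ other than $L+\mu_1$ has the form $h^2\partial_r^2-V$ with $V\ge c$. By the maximum principle, its Dirichlet Green function on $I$ is bounded in modulus by
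\begin{equation}\label{green}
Ch^{-1}e^{-c|r-r'|/h}.
\end{equation}

Suppose that $G\in L^\infty(I)$ and $(L+\mu_1)w=G$. Put $w_1^+=w$, and let the other $w_j^\pm$ solve $(L\pm\mu_j)w_j^\pm=G$ with Dirichlet conditions. Define
$$\Psi_j=-\frac{h^2}{2d_j}(w_j^++w_j^-).$$
Then $d_j\Delta\Psi_j+G=\frac{\mu_j}2(w_j^+-w_j^-)$, and the Laplacian of this function is $\lambda^2\Psi_j$. So \eqref{qeq} holds with $f=0$ in the shell $\{r\in I\}$. Moreover, with $\gamma=\sum d_j^{-1}$ and $c_2=\mu_1/(2d_1\gamma)$,
\begin{equation}\label{curv}
\be\cdot\Delta\Psi=\gamma\,(c_2w+\cK G-G).
\end{equation}
Here $\cK$ is a fixed linear combination of the Green operators above, so its kernel obeys \eqref{green}.

Let $w_c,w_s$ solve $(L+\mu_1)w=0$, with $(w,hw')$ equal to $(1,0)$ and $(0,1)$ respectively at the midpoint of $I$. The quantity $|hw'|^2+(\mu_1-p)w^2$ has a bounded logarithmic derivative, so $w_c,w_s,hw_c',hw_s'$ are bounded. Also $h(w_s'w_c-w_sw_c')=1$. Thus $w_c+iw_s=\varrho e^{i\vartheta}$ with $\varrho\asymp1$ and $h\vartheta'=\varrho^{-2}$. By variation of constants, $w=A\varrho\sin\psi$ solves $(L+\mu_1)w=G$ whenever $A>0$ and
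\begin{equation}\label{pruf}
hA'=G\varrho\cos\psi,\qquad h\psi'=\varrho^{-2}-A^{-1}G\varrho\sin\psi.
\end{equation}

\medskip\noindent
{\bf STEP 2: Placing the shells.} Set
$$\epsilon=h^{1/2}\ \text{ if }\beta\le\tfrac43,\qquad\epsilon=h^{\frac{3-\beta}{\beta+2}}\ \text{ if }\tfrac43<\beta<3,\qquad b=h/\epsilon^2\le1.$$
Let $J=\lfloor c_*/h\rfloor$, with $c_*$ a small constant, and for $0\le j\le J$ let
$$\theta_j=\big(1-j/J+\epsilon^{1/8}\big)^{-1},\qquad\epsilon_j=\epsilon\,\theta_j\in[\epsilon/2,\epsilon^{7/8}].$$
We prescribe the shells in terms of the phase $\psi$:
$$\cE_j=\{\psi:\ \pi j-2\epsilon_j\le|\psi|\le\pi j-\epsilon_j\},\qquad\cE=\bigcup_{j=1}^J\cE_j.$$
Let $\mathcal B$ be the set of real continuous functions $\phi$ on $\{|\psi|\le\pi(J+1)\}$ with $|\phi|\le\epsilon^{3/2}$. For $\phi\in\mathcal B$, put
$$\Gamma(\psi,r)=b\,\mathbf 1_\cE(\psi)\big(c_2\varrho(r)\sin\psi+\phi(\psi)\big),$$
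and solve, for $|\psi|\le\pi(J+1)$,
$$\frac{dr}{d\psi}=\frac h{\varrho^{-2}-\Gamma\varrho\sin\psi},\qquad\frac{d\log A}{d\psi}=\frac{\Gamma\varrho\cos\psi}{\varrho^{-2}-\Gamma\varrho\sin\psi},$$
with $r(0)$ the midpoint of $I$ and $A(0)=1$. Since $|\Gamma|\le C\epsilon^{7/8}$, we have $dr/d\psi\asymp h$ and $|d\log A/d\psi|\le C\epsilon^{7/8}$. For small $c_*$, the solution $r(\psi)$ stays in the middle third of $I$. Regard $G=A\Gamma$ as a function of $r$, and extend it by zero. Then \eqref{pruf} holds, and we continue its solution to all of $I$, with $A$ constant on each side.

Consider the map that sends $\phi$ to the function $\psi\mapsto(\cK G)(r(\psi))/A(\psi)$. By \eqref{green} and the bounds just obtained, the modulus of this function is at most
$$C\epsilon^{7/8}\int_\cE e^{-c|\psi-\psi'|}d\psi'\le C\epsilon^{7/4}\le\epsilon^{3/2}$$
for small $h$. So the map sends $\mathcal B$ into itself. For fixed $h$, the kernel of $\cK$ is Lipschitz continuous. Hence the image is equi-Lipschitz. The map is also continuous, by Gronwall's lemma, once $\cK G$ is written as an integral in $\psi'$. Schauder's theorem provides a fixed point. For this fixed point, with $\Sigma=r(\cE)$,
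\begin{equation}\label{fix}
G=b\,\mathbf 1_\Sigma\,(c_2w+\cK G),\qquad|\cK G|\le\epsilon^{3/2}A\quad\text{for }|\psi|\le\pi(J+1).
\end{equation}

On $\cE_j$, the function $\Gamma$ has the sign of $\sin\psi$, and $|\Gamma|\asymp b\epsilon_j$. Also $\sin\psi\cos\psi$ has the sign of $-\psi$ there. So, as we move away from $\psi=0$, each component of $\cE_j$ lowers $\log A$ by an amount $\asymp b\epsilon_j^2=h\theta_j^2\le1$, and $A$ is constant between components. Now $\theta_j^2/J\ge\theta_j-\theta_{j-1}$ for all $j$, and $\theta_j\le2$ for $j\le J/2$. Therefore
\begin{equation}\label{amp}
A\ge c\ \text{ for }|\psi|\le\pi J/2,\qquad A\le Ce^{-c\theta_j}\ \text{ for }|\psi|\ge\pi(j-1).
\end{equation}
The first bound gives $\|w\|\ge c$, whereas $\|w_1^-\|\le C\|G\|\to0$. Thus $\lambda\|\Psi\|\ge c$.

Outside the middle half of $I$, all the $w_j^\pm$ are $O(h^\infty)$. This follows from \eqref{green} and from \eqref{amp} with $\theta_J=\epsilon^{-1/8}$. They solve homogeneous equations there, so their derivatives are $O(h^\infty)$ as well. Multiply $\Psi$ by a fixed function in $C_c^\infty(I)$ equal to $1$ on the middle half. We obtain $\Psi\in H_0^2(\Omega)^N$ satisfying \eqref{qeq}, with $\lambda\|\Psi\|\ge c$ and $\|f\|=O(h^\infty)$.

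\medskip\noindent
{\bf STEP 3: The damping coefficient.} Let $\sigma=0$ if $\beta=0$, $\sigma=\lambda^{-1/\beta}$ if $0<\beta\le4/3$, and $\sigma=\epsilon h$ if $\beta>4/3$. Then $\sigma\le\epsilon h$, and $\lambda\sigma^\beta=b$ when $\beta>0$. Let $O_h$ be the interior of $\{r:\dist(r,\Sigma)\le\sigma\}$. Suppose that $a=\dist(r,\R\setminus O_h)^\beta$ on the shell $\{r\in I\}$.

The two components of $O_h$ associated with $\cE_j$ have length at most $C\epsilon_jh$, and $|\sin\psi|\le C\epsilon_j$ on them. By \eqref{curv}, \eqref{fix} and \eqref{amp}, we have there
$$|G|\le Cb\,\epsilon\,e^{-c\theta_j}\mathbf 1_\Sigma,\qquad|\be\cdot\Delta\Psi|\le C\epsilon\,e^{-c\theta_j}.$$
When we sum over $j$, the exponential absorbs any power of $\theta_j$, and $J\epsilon^2\le C/b$.

If $\beta\le4/3$, then $b=1$, and so $\be\cdot\Delta\Psi=0$ on $\Sigma$ by \eqref{curv} and \eqref{fix}. Since $\epsilon h=\lambda^{-3/4}$,
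$$\cJ\le C\max_je^{-c\theta_j}\int_\sigma^{C\epsilon_jh}\frac{ds}{s^\beta}+C\lambda^2\sigma^{\beta+1}\le C\begin{cases}\lambda^{-3(1-\beta)/4}&\text{if }\beta<1,\\ \log\lambda&\text{if }\beta=1,\\ \lambda^{(\beta-1)/\beta}&\text{if }\beta>1.\end{cases}$$
If $4/3<\beta<3$, then
$$\cJ\le Cb^{-1}\sigma\big(b^2\sigma^{-\beta}+\lambda^2\sigma^\beta\big)=2C\lambda\sigma=2C\lambda^{(2\beta-1)/(2\beta+4)}.$$
In all cases $\cJ\le C/R(\lambda)$. Lemma \ref{quasi} gives $\|(i\lambda-\cA)^{-1}\|\ge c(I)R(\lambda)$, whatever the values of $a$ outside the shell.

Finally, choose infinitely many disjoint intervals $I_k$ as in Step 1. For each of them choose $h_k$ so small that $\lambda_k=h_k^{-2}\ge k$ and $k\,\varepsilon(\lambda_k)\le c(I_k)$. The set $O=\{x:|x|\in\bigcup_kO_{h_k}\}$ has the required property.\qed

\section{Proof of Theorem \ref{core}}\label{s5}

\noindent
{\bf STEP 1: The upper bound.} Clearly $a\in\cC_\beta$. Fix $x_0\in K$ and take $m=\chi(x)(x-x_0)$, where $0\le\chi\in C_c^\infty(\Omega)$ equals $1$ on $\cN_{3\delta}(K)$, for a small $\delta$. Then \eqref{coer} and (MC) hold with $\omega=\Omega\cap\{\dist(\cdot,K)>\delta\}$ and $\omega_0=\Omega\cap\{\dist(\cdot,K)>2\delta\}$. The flow moves points away from $x_0$ along rays, and the convex function $\dist(\cdot,K)$ does not decrease along these rays. So $a\le Ca\circ\Phi_r$ in $\Omega$ for $r\ge0$, and
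\begin{equation}\label{mono}
\|\sqrt a\,T_{-r}y\|\le C\|\sqrt a\,y\|,\qquad r\ge0.
\end{equation}
Fix an integer $k\ge2$. We repeat the argument of Section \ref{s3} with $\kappa=k$ and $R(\lambda)=\lambda^{k(1-\beta)/(2k-1)}$; in particular $\eta\to0$. Before the choice of $\tau_1$, the value $\kappa=3/2$ was used only to prove \eqref{damp} on the set $\{a\le C_1s^\beta\}$. On that set we now write
$$T_sy=T_s(1-T_{-s})^ky-\sum_{j=1}^k(-1)^j\binom kjT_{-(j-1)s}\,y.$$
By Lemma \ref{nodal}, the first term has norm at most $CF(s)$. By \eqref{mono} and \eqref{diss}, the sum contributes at most $C\eta/\lambda$ to the integral in \eqref{damp}. So \eqref{damp} holds with $\kappa=k$. Condition \eqref{choice} is satisfied by $\tau_1=\lambda^{-k/(2k-1)}$. Since $k$ is arbitrary, assertion (1) follows.

\medskip\noindent
{\bf STEP 2: A limit eigenvalue problem.} After a translation and a dilation, $K$ is the closed unit ball. We look for vibrations with $\be\cdot\Delta\Psi=0$ outside $K$. With $\gamma=\sum d_j^{-1}$, let
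$$S_1=\sD^{-1}-\gamma^{-1}(\sD^{-1}\be)(\sD^{-1}\be)^t,\qquad S(x)=\begin{cases}\sD^{-1}&\text{if }r<1,\\ S_1&\text{if }r>1.\end{cases}$$
The matrix $S_1$ is symmetric and nonnegative, and $S_1\be=0$. Let $\be_1=(1,0,\dots,0)^t$. This vector spans the top eigenspace of $\sD^{-1}$ and is not orthogonal to $\sD^{-1}\be$. Therefore $d_1\|S_1\|<1$. Fix $\alpha>0$ so small that $B'=\{r<1+\alpha\}\subset\Omega$ and
\begin{equation}\label{gap}
c_\alpha:=(1+\alpha)^{-2}-\alpha^2>0,\qquad c_\alpha^2>(1+\alpha)d_1\|S_1\|.
\end{equation}

Let $h=1/\ell$ with $\ell\to\infty$. Let $X$ be the subspace of $L^2(B';\R^N)$ formed by the functions $M=r^{-(n-1)/2}\widetilde M(r)\mathcal Y_\ell$. Let $L$ be $h^2\Delta$ on $X$, with the Dirichlet condition on $\partial B'$. The angular derivatives and the one-dimensional Sobolev inequality give, for $M\in X\cap H_0^1$,
\begin{equation}\label{sob}
\|M\|\le(1+\alpha)\|h\nabla M\|,\qquad\sup_{r\ge1/2}|\widetilde M(r)|^2\le Ch^{-1}\|h\nabla M\|^2.
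\end{equation}
In particular $\|h\nabla M\|\le(1+\alpha)\|LM\|$ on $\mathcal D(L)$. The operator $L^{-1}SL^{-1}$ is compact and nonnegative, with norm at most $C$. Let $v_i$ be orthonormal eigenfunctions for its positive eigenvalues $1/\Lambda_i$, and let $M_i=L^{-1}v_i$. Then $\Lambda_i\ge c$, $v_i\in\mathcal D(L)$ and $Lv_i=\Lambda_iSM_i$.

At least $c/h$ of the $\Lambda_i$ are at most $(1+\alpha)d_1$. To see this, take $c/h$ profiles $\widetilde M$ parallel to $\be_1$, which are rescaled copies of one bump function, with disjoint supports of length $C_0h$ in $(1-\alpha',1)$. If $C_0$ is large and $\alpha'$ is small, \eqref{L} shows that $\|LM\|^2\le(1+\alpha)\|M\|^2=(1+\alpha)d_1(SM,M)$ on their span. The min-max principle gives the claim.

By \eqref{sob} and Bessel's inequality, $\sum_i|\widetilde M_i(r)|^2\le C/h$ for $r\ge1/2$. Let $\zeta=e^{\alpha(r-1)/h}$. Then $\sum_i\|\zeta M_i\|^2_{L^2(1/2<r<1)}\le C$, while $\zeta$ is exponentially small for $r\le1/2$. Hence one of the triples $(\Lambda,v,M)=(\Lambda_i,v_i,M_i)$ satisfies
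\begin{equation}\label{pick}
c\le\Lambda\le(1+\alpha)d_1,\qquad\|\zeta M\|_{L^2(r<1)}^2\le Ch.
\end{equation}

\medskip\noindent
{\bf STEP 3: Decay in the viscoelastic part and conclusion.} For $z\in\mathcal D(L)$,
\begin{equation}\label{agmon}
-(\zeta Lz,\zeta z)=\|h\nabla(\zeta z)\|^2-\alpha^2\|\zeta z\|^2\ge c_\alpha\|\zeta z\|^2.
\end{equation}
Apply this to $M$ and to $v$, and use \eqref{pick}:
$$c_\alpha^2\|\zeta M\|\le c_\alpha\|\zeta v\|\le\Lambda\|\zeta SM\|\le(1+\alpha)d_1\|S_1\|\,\|\zeta M\|+Ch^{1/2}.$$
By \eqref{gap}, $\|\zeta M\|+\|\zeta v\|\le Ch^{1/2}$. Then \eqref{agmon} gives $\|h\nabla(\zeta M)\|\le Ch^{1/2}$, and \eqref{sob} gives
\begin{equation}\label{tail}
|\widetilde M(r)|\le Ce^{-\alpha(r-1)/h},\qquad r\ge1.
\end{equation}

Set $\lambda=\Lambda^{1/2}h^{-2}$, $\Psi=h^2v/\Lambda$ and $G=\gamma^{-1}(\sD^{-1}\be\cdot M)\mathbf 1_{\{r>1\}}$. In $B'$ we have
$$\Delta\Psi=SM,\qquad\sD\Delta\Psi+\be\,G=M,\qquad\Delta M=\lambda^2\Psi,\qquad\lambda\|\Psi\|=\Lambda^{-1/2}\ge c,$$
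and $\be\cdot\Delta\Psi=0$ for $r>1$. For $r>1$, the pair $(M,v)$ solves the elliptic system $h^2\Delta M=v$, $h^2\Delta v=\Lambda S_1M$. By the weighted bounds and interior regularity, $M$, $v$ and all their derivatives are $O(h^\infty)$ on $\{\alpha/3\le r-1\le2\alpha/3\}$. Cut off $\Psi$ and $G$ in this region. The hypotheses of Lemma \ref{quasi} then hold with $\|f\|=O(h^\infty)$, and by \eqref{tail}
$$\cJ\le C\int_0^\infty s^{-\beta}e^{-2\alpha s/h}ds+O(h^\infty)\le Ch^{1-\beta}.$$
Thus $\|(i\lambda-\cA)^{-1}\|\ge c\lambda^{(1-\beta)/2}$ along a sequence $\lambda\to\infty$. This proves assertion (2).\qed

\begin{thebibliography}{99}

\bibitem{AHT} K. Ammari, F. Hassine and L. Tebou, Regularity and stability of two coupled Euler-Bernoulli equations with a localized singular structural damping, arXiv:2602.13525.

\bibitem{AST} K. Ammari, F. Shel and L. Tebou, Regularity and stability of the semigroup associated with some interacting elastic systems I: a degenerate damping case, J. Evol. Equ. 21 (2021).

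\bibitem{AB} W. Arendt and C. J. K. Batty, Tauberian theorems and stability of one-parameter semigroups, Trans. Amer. Math. Soc. 306 (1988).

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, SIAM J. Control Optim. 30 (1992).

\bibitem{BT} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, Math. Ann. 347 (2010).

\bibitem{BLS} G. Bourdaud, M. Lanza de Cristoforis and W. Sickel, Superposition operators and functions of bounded $p$-variation, Rev. Mat. Iberoam. 22 (2006).

\bibitem{BM} G. Bourdaud and Y. Meyer, Fonctions qui op\`erent sur les espaces de Sobolev, J. Funct. Anal. 97 (1991).

\bibitem{Bu} N. Burq, Decays for Kelvin--Voigt damped wave equations I: the black box perturbative method, SIAM J. Control Optim. 58 (2020).

\bibitem{BS} N. Burq and C. Sun, Decay for the Kelvin--Voigt damped wave equation: piecewise smooth damping, J. Lond. Math. Soc. 106 (2022).

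\bibitem{CR} G. Chen and D. L. Russell, A mathematical model for linear elastic systems with structural damping, Quart. Appl. Math. 39 (1982).

\bibitem{CT1} S. Chen and R. Triggiani, Proof of extensions of two conjectures on structural damping for elastic systems, Pacific J. Math. 136 (1989).

\bibitem{CT2} S. Chen and R. Triggiani, Gevrey class semigroups arising from elastic systems with gentle dissipation: the case $0<\alpha<1/2$, Proc. Amer. Math. Soc. 110 (1990).

\bibitem{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn and Y. Tomilov, Nonuniform stability of damped contraction semigroups, Anal. PDE 16 (2023).

\bibitem{GML} G. G\'omez \'Avalos, J. Mu\~noz Rivera and Z. Liu, Gevrey class of locally dissipative Euler--Bernoulli beam equation, SIAM J. Control Optim. 59 (2021).

\bibitem{Ha} F. Hassine, Logarithmic stabilization of the Euler--Bernoulli transmission plate equation with locally distributed Kelvin--Voigt damping, arXiv:1403.0356.

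\bibitem{Hu} F. L. Huang, Characteristic conditions for exponential stability of linear dynamical systems in Hilbert spaces, Ann. Differential Equations 1 (1985).

\bibitem{KLS} A. Kiselev, Y. Last and B. Simon, Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators, Comm. Math. Phys. 194 (1998).

\bibitem{KLT} Z. Kuang, Z. Liu and L. Tebou, Optimal semigroup regularity for velocity coupled elastic systems: a degenerate fractional damping case, ESAIM Control Optim. Calc. Var. 28 (2022).

\bibitem{LT2} I. Lasiecka and L. Tebou, work on the Euler--Bernoulli plate with localized Kelvin--Voigt damping, as reported in \cite[Remark 1.2]{AHT}.

\bibitem{Li} K. Liu, Locally distributed control and damping for the conservative systems, SIAM J. Control Optim. 35 (1997).

\bibitem{LL} K. Liu and Z. Liu, Exponential decay of energy of the Euler--Bernoulli beam with locally distributed Kelvin--Voigt damping, SIAM J. Control Optim. 36 (1998).

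\bibitem{LR} K. Liu and B. Rao, Exponential stability for the wave equations with local Kelvin--Voigt damping, Z. Angew. Math. Phys. 57 (2006).

\bibitem{MNS} J. E. Mu\~noz Rivera, M. G. Naso and B. T. Silva Sozzo, The Gevrey class of the Euler--Bernoulli beam model with singularities, arXiv:2512.11789.

\bibitem{NW} J. von Neumann and E. Wigner, \"Uber merkw\"urdige diskrete Eigenwerte, Phys. Z. 30 (1929).

\bibitem{Pa} A. Pazy, Semigroups of Linear Operators and Applications to Partial Differential Equations, Springer, 1983.

\bibitem{Pr} J. Pr\"uss, On the spectrum of $C_0$-semigroups, Trans. Amer. Math. Soc. 284 (1984).

\bibitem{Sa} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998).

\bibitem{Ta} S. W. Taylor, Gevrey regularity of solutions of evolution equations and boundary controllability, Ph.D. thesis, University of Minnesota, 1989.

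\end{thebibliography}

\end{document}
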